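# Three Bends for Minimum-Dimensional Orthogonal Drawings

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orthogonal drawing of a graph of maximum degree $\Delta$ needs at least $\lceil\Delta/2\rceil$ dimensions. We study Wood's problem of minimizing the number of bends per edge in exactly this dimension.

We show that the worst-case number of bends is exactly three for all sufficiently large $\Delta$. Three bends also suffice for every odd $\Delta\ge5$, and four suffice for every $\Delta\ge 5$. In contrast, drawings with two bends per edge may require $\Omega(\Delta^2/\log\Delta)$ dimensions, which is tight up to the logarithmic factor.

## 1 Introduction

A *$d$-dimensional orthogonal drawing* of a simple graph maps the vertices to distinct points of $\mathbb Z^d$ and the edges to grid paths between their endpoints. No path may contain a third vertex, and two paths may meet only in a common endpoint. It is a *$b$-bend drawing* if every edge has at most $b$ bends. An edge leaves a vertex in one of $2d$ directions, called *ports*. Hence a vertex of degree $\Delta$ forces $d\ge\lceil\Delta/2\rceil$.

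For $\Delta\ge5$, let $b(\Delta)$ be the least $b$ such that every graph of maximum degree at most $\Delta$ has a $b$-bend drawing in dimension $\lceil\Delta/2\rceil$. The *minimum-dimensional drawing problem* asks for $b(\Delta)$.

Most known results concern three dimensions. In particular, (i) Eades, Symvonis, and Whitesides [4] proved $b(6)\le3$, (ii) Wood [12] proved $b(5)\le2$, and (iii) he showed that $16/7$ bends per edge suffice on average for maximum degree six [12]. Whether $b(6)=2$ is the well-known *2-bends problem*; see [13].

The problem for arbitrary degree goes back to Wood [10, 11], who showed that $b(\Delta)$ is bounded by a constant. To our knowledge, no general bound below five was known. Felsner, Kaufmann, and Valtr [5] studied higher-dimensional drawings in which no two vertices share a coordinate. In that model every edge has at least $d-1$ bends.

Suppose that all vertices lie in one coordinate plane. Each of the $2d-4$ directions perpendicular to the plane can then carry a matching with three bends per edge. The difficulty lies in the four remaining ports of each vertex. They lie in the plane, so their edges are subject to a planarity constraint, and in a $2d$-regular graph all of them must be used.

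Our constructions use several known ideas. Splitting the graph into cycle covers comes from [4]. Routing edges in layers parallel to a plane of vertices is common in three dimensions; see, e.g., [2]. Ordering the vertices along the cycles of a 2-factor appears in [3].

**Contributions and Outline.** In Section 2 we reduce the construction of a drawing to that of a planar structure, called a frame. In Section 3 we show that 2-bend drawings may need $\Omega(\Delta^2/\log\Delta)$ dimensions and never need more than $\Delta^2+2$. In Section 4 we prove $b(\Delta)\le3$ for all odd $\Delta$. In Section 5 we prove $b(\Delta)\le4$ for all even $\Delta$, and $b(\Delta)\le3$ for even $\Delta\ge10^{17}$. Together, these results give

$$b(\Delta)=3\qquad\text{for all sufficiently large }\Delta .$$

We do not determine $b(\Delta)$ for small $\Delta$; the remaining cases are listed in Section 6. Two routine probabilistic proofs are given in the Appendix.

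## 2 Preliminaries

Graphs are finite and simple unless they are called multigraphs. We allow real coordinates, since an increasing homeomorphism of each axis moves all vertices and bends to grid points. Every graph of maximum degree at most $\Delta$ is a subgraph of a $\Delta$-regular graph. We write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of edges between $S$ and $T$.

Besides Hall's theorem, we use the following classical results; see [7].

- *Vizing.* A graph of maximum degree at most $q-1$ has a proper edge coloring with $q$ colors.
- *Petersen.* A regular multigraph of even degree decomposes into 2-factors.
- *Mendelsohn–Dulmage.* Let $A'$ and $B'$ lie on different sides of a bipartite graph. If each is covered by some matching, then one matching covers both.
- *Tutte.* A loopless $\Delta$-regular multigraph $G$ has a 4-factor if and only if
$$4|S|+(\Delta-4)|T|-e(S,T)-o(S,T)\ge0 \tag{1}$$
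for all disjoint vertex sets $S,T$. Here $o(S,T)$ counts the components $C$ of $G-S-T$ for which $e(C,T)$ is odd.

**Frame Constraints.** Let $d\ge3$ and $q=2d-4$. Let $\Pi$ be the plane of the first two coordinates $x$ and $y$. The *row* and the *column* of a point of $\Pi$ are the horizontal and the vertical line through it.

A *frame* of $G$ places the vertices in $\Pi$, with at most one in each row and at most two in each column. Two vertices in the same column are *mates*. The frame also partitions the edges into three kinds.

- A *flat* edge is given an orthogonal curve in $\Pi$ between its endpoints.
- A *lifted* edge is directed, say from $u$ to its *head* $v$. It is given an orthogonal *base curve* in $\Pi$ from $u$ to a point in the column of $v$, called its *foot*.
- A *free* edge is given no curve.

Let $\mathrm{fr}(v)$ be the number of free edges at $v$, and let $\mathrm{in}(v)$ be the number of lifted edges with head $v$. Let $\sigma(v)$ be the smallest segment containing $v$ and the feet of these lifted edges. A frame must satisfy three conditions.

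*Planarity Constraint.* The flat edges and the base curves form a crossing-free drawing in $\Pi$, where the feet count as distinct new vertices.

*Column Constraint.* Any two mates $v,v'$ are joined by a lifted edge, and $\sigma(v)\cap\sigma(v')=\emptyset$.

*Degree Constraint.* Every vertex satisfies $\mathrm{fr}(v)\le q-1$ and $\mathrm{fr}(v)+\mathrm{in}(v)\le q$.

**Theorem 1.** *Every frame extends to a $d$-dimensional orthogonal drawing in which the flat edges are unchanged, each free edge has three bends, and each lifted edge has three more bends than its base curve.*

*Proof.* We use the $q$ axis directions perpendicular to $\Pi$ as colors. Color the free edges properly by Vizing's theorem. At each vertex $v$, give the lifted edges with head $v$ distinct colors that occur on no free edge at $v$. The degree constraint allows both steps.

For an edge of color $c$, the part outside $\Pi$ will lie in $\Pi+\{hc:h>0\}$. We call $h$ the *height*. These $q$ sets are pairwise disjoint, and the new curves meet $\Pi$ only at their own endpoints and feet. It therefore suffices to consider one color $c$.

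A lifted edge with head $v$ rises from its foot to height 1, runs parallel to the $y$-axis, and descends to $v$. This part projects into $\sigma(v)$. The lifted edges of color $c$ have distinct heads, and the sets $\sigma(v)$ are pairwise disjoint. So these parts do not meet.

The free edges of color $c$ form a matching. Together with the pairs of mates, they form alternating paths and cycles. Traverse each path from one end. Traverse each cycle from its vertex of smallest $y$-coordinate, beginning with the free edge at that vertex. Give all free edges of color $c$ distinct heights greater than 1, decreasing along each traversal.

Consider a free edge traversed from $u$ to $v$. Its endpoints differ in both row and column. The edge rises from $u$ to its height, runs above the row of $u$ to the column of $v$, runs above that column, and descends to $v$. Call its first and last segments *posts*, and the rest its *deck*.

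A deck is higher than all lifted edges. A post at $u$ misses the lifted edges of color $c$, since $u$ is not the head of any of them. Distinct posts are disjoint, and so are distinct decks.

It remains to compare the deck of $uv$ with a post of another edge. The deck passes above a third vertex $w$ only if $w$ is the mate of $v$ and $y(w)$ lies strictly between $y(u)$ and $y(v)$. In particular, $w$ is not the starting vertex of a cycle. Hence the free edge of color $c$ at $w$, if there is one, comes after $uv$ in the traversal. Its posts end below the deck of $uv$. ∎

**Row Layouts.** In all our frames the vertices have $y$-coordinates $1,\dots,n$ and lie in the interior of a vertical strip. Each vertex has a *top*, a *bottom*, a *left*, and a *right* port in $\Pi$. We use four types of curves.

- A *step* is a flat edge from the top port of the vertex in row $i$ to the bottom port of the vertex in row $i+1$. Its horizontal segment lies on $y=i+\frac12$.
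- A *right hook* is a flat edge from the top or bottom port of $u$ to the right port of $v$. It runs vertically for length $\frac14$, leaves the strip to the right, runs vertically to the row of $v$, and returns along that row. Its *interval* is the $y$-range of its third segment. *Left hooks* are symmetric.
- An *arm* is a lifted edge $u\to v$ between different columns. Its base curve is the horizontal segment from $u$ to the column of $v$.
- A *link* is a lifted edge $u\to v$ whose base curve leaves the top or bottom port of $u$, runs vertically for length $\frac14$, and then runs horizontally to the column of $v$. If $u$ and $v$ are mates, the horizontal segment is omitted.

In the drawing of Theorem 1, links between different columns have four bends. All other edges have at most three.

**Lemma 1.** *Suppose that no port is used twice, and that the intervals of any two hooks on the same side are disjoint or nested. Then the curves can be drawn so that the planarity constraint holds.*

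*Proof.* Inside the strip, a curve using the left or right port of $v$ stays on the corresponding half of the row of $v$. A curve using the top port of $v$ stays in the band $y(v)<y\le y(v)+\frac12$, and the bottom port is symmetric. The regions of distinct ports overlap only on the lines $y=i+\frac12$. Such a line is met only by the step that uses both adjacent ports. So there are no crossings inside the strip.

The intervals of hooks on the same side have distinct endpoints. Place the third segment of each hook at a distance from the strip equal to the length of its interval. Then there are no crossings outside the strip either. ∎

## 3 Lower Bound Results

We show that two bends per edge may force a nearly quadratic dimension (Theorem 2). We first collect the properties of a random graph that we need (Lemma 2).

Call a graph *$k$-stacked* if it has a vertex order and a partition of its edges into $k$ matchings such that no two edges of one matching have alternating endpoints. Property (iv) below follows from a counting argument of the kind used for book embeddings by Malitz [8].

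**Lemma 2.** *Let $\Delta$ be sufficiently large. Put $n=2\Delta^{20}$, $D=\Delta/2$, $p=D/n$, and $d=\lfloor10^{-5}\Delta^2/\ln\Delta\rfloor$. There is an $n$-vertex graph $G=(V,E)$ with the following properties.*

*(i) Its maximum degree is at most $\Delta$.*

*(ii) Every $S\subseteq V$ satisfies $e(S,V\setminus S)\ge p|S|(n-|S|)/2$.*

*(iii) Every $S\subseteq V$ satisfies $\bigl|e(S)-p\binom{|S|}2\bigr|\le D|S|/200$.*

*(iv) Every $2d$-stacked subgraph with $s$ vertices has at most $2s$ edges.*

*(v) For every set $W$ of $n/2$ vertices and every coloring of $W$ with $2d$ colors, there are at least $50n\ln\Delta$ edge-disjoint paths $uvu'$ whose ends $u,u'$ lie in $W$ and have the same color.*

The proof is in Appendix A.

**Theorem 2.** *For all sufficiently large $\Delta$, some graph of maximum degree at most $\Delta$ has no 2-bend drawing in any dimension $d\le10^{-5}\Delta^2/\ln\Delta$.*

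*Proof.* A drawing is also a drawing in every higher dimension. So take $G$ and $d$ from Lemma 2, and suppose that $G$ has a 2-bend drawing in dimension $d$. Write $v_a$ for the $a$-th coordinate of a vertex $v$. Translate the drawing so that, on each axis, 0 is a most frequent vertex coordinate. Put $S_a=\{v:v_a\ne0\}$.

*There are few nonzero coordinates.* Partition $V$ by the value of coordinate $a$. Each class has at least $|S_a|$ vertices outside it. By (ii), at least $D|S_a|/4$ edges join different classes. There are at most $Dn$ edges, and the endpoints of each differ in at most three coordinates. Therefore
$$\sum_a|S_a|\le12n. \tag{2}$$

Call axis $a$ *light* if $|S_a|\le n/200$, and *heavy* otherwise. By (2), at most 2400 axes are heavy.

Let $Q$ be the set of vertices with at least two nonzero light coordinates. Every edge inside $Q$ lies inside $S_a$ for some light $a$, as otherwise its endpoints would differ in at least four coordinates. By (iii) and (2),
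$$e(Q)\le\sum_{a\text{ light}}e(S_a)\le\Bigl(\frac1{400}+\frac1{200}\Bigr)D\cdot12n=0.09\,Dn.$$
By (iii), any $n/2$ vertices span more than $0.1\,Dn$ edges. Hence we can choose $W\subseteq V\setminus Q$ with $|W|=n/2$.

Color each vertex of $W$ by the axis and the sign of its nonzero light coordinate. If it has none, color it arbitrarily with one of these $2d$ colors.

*There are few exceptional edges.* A port of $v$ along axis $a$ is *special* if $a$ is heavy or $v\in S_a$. By (2), there are at most $4800n+24n$ special ports. A *U-edge* is an edge with three segments whose first and last segments are traversed in opposite directions. An edge is *exceptional* if it is a U-edge or uses a special port.

Consider a U-edge that uses no special port. Both endpoints have coordinate 0 on the axis of its ports. So they differ only on the axis $b$ of its middle segment. We count these edges for a fixed $b$.

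If one endpoint has $b$-coordinate 0, then the edge is determined by its other endpoint, which lies in $S_b$. This accounts for at most $|S_b|$ edges.

The remaining edges lie inside $S_b$. Group the vertices of $S_b$ by the line parallel to axis $b$ that contains them. Order each group along its line, and concatenate the groups. The edges with a given port direction form a matching. Two of them with alternating endpoints would lie in a common half-plane bounded by their line, and hence would intersect. So these edges form a $2d$-stacked graph, and by (iv) there are at most $2|S_b|$ of them.

Summing over $b$, there are at most $4824n+36n=4860n$ exceptional edges.

*Some port is used twice.* For large $\Delta$, property (v) gives a path $uvu'$ with no exceptional edge such that $u,u'\in W$ have the same color. Let $vu$ leave $v$ along axis $a$ with sign $s$. This port is not special, so $a$ is light and $v_a=0$. An edge with at most three segments that is not a U-edge is monotone in every coordinate. Thus $u_a$ is nonzero with sign $s$, and the color of $u$ is $(a,s)$.

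The same argument applies to $u'$. Hence $vu$ and $vu'$ use the same port of $v$, a contradiction. ∎

The exponent 2 cannot be improved.

**Theorem 3.** *Every graph of maximum degree at most $\Delta$ has a 2-bend drawing in dimension $\Delta^2+2$.*

*Proof.* Number the vertices $1,\dots,n$. Greedily choose colors $c(i)\in\{1,\dots,\Delta^2+1\}$ that differ on vertices at distance one or two. With unit vectors $e_0,e_1,\dots$, place vertex $i$ at $i(e_0+e_{c(i)})$. Draw the edge from $i$ to $j$ by the successive moves $je_{c(j)}$, $(j-i)e_0$, and $-ie_{c(i)}$.

Apart from coordinate 0, an interior point of this edge is nonzero exactly in coordinates $c(i)$ and $c(j)$. So it is not a vertex, and it can lie only on edges with the same pair of colors. Such edges have no common endpoint. At every point of $ij$, at least two of the three coordinates $0,c(i),c(j)$ have values in $\{i,j\}$. Hence two such edges cannot meet. ∎

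## 4 Maximum Degree is Odd

We now prove that three bends suffice for odd $\Delta$ (Theorem 4). In this case a frame needs only three of the four ports in $\Pi$, and it can be built from a 4-factor. We first remove bridges (Lemma 3) and then find the factor (Lemma 4).

**Lemma 3.** *Let $d\ge3$, and let $uv$ be a bridge of a connected graph $G$ of maximum degree at most $2d$. If both components of $G-uv$ have 3-bend drawings in dimension $d$, then so does $G$.*

*Proof.* Let $\Gamma_u$ and $\Gamma_v$ be the two grid drawings. Both $u$ and $v$ have an unused port. By grid symmetries, assume that each lies at the origin of its drawing, with unused ports $+e_1$ and $-e_3$, respectively.

In $\Gamma_u$, go from $u$ to $e_1/2$, then to $(e_1+e_2)/2$, and continue along the ray in direction $e_3$. This curve meets $\Gamma_u$ only at $u$. Indeed, its first segment lies on an unused grid edge, and all later points have at least two non-integer coordinates.

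The ball of radius $\frac14$ around $-e_3/2$ misses $\Gamma_v$. Scale and translate $\Gamma_u$, together with the first two segments, into this ball so that the ray starts at its center. The ray then reaches $v$ through its unused port. This draws $uv$ with two bends. ∎

The next lemma is a special case of known results on factors of regular graphs with few bridges [6]. We include the short proof, since we need it for multigraphs.

**Lemma 4.** *For $\Delta\ge7$, every loopless $\Delta$-regular multigraph $G$ with at most one bridge has a 4-factor.*

*Proof.* Put $\theta=4/\Delta$, and let $S,T$ be disjoint. Counting the edges at $S$ and at $T$ gives
$$4|S|+(\Delta-4)|T|-e(S,T)\ \ge\ \sum_C\bigl(\theta\,e(C,S)+(1-\theta)\,e(C,T)\bigr),$$
where $C$ ranges over the components of $G-S-T$.

Suppose that $e(C,T)$ is odd. The term of $C$ is at least 1 if $e(C,T)\ge3$ or $e(C,S)\ge1$. Otherwise $C$ is attached to $T$ by a bridge, and its term is $1-\theta$. This happens for at most one component. So the left side of (1) is an integer that is at least $-\theta>-1$. ∎

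**Theorem 4.** *For every odd $\Delta\ge5$ we have $b(\Delta)\le3$.*

*Proof.* The case $\Delta=5$ is covered by [4]. Let $\Delta=2d-1\ge7$. By induction and Lemma 3, we may assume that $G$ is connected and bridgeless.

Take two copies of $G$, and join the two copies of each vertex $v$ by $\Delta-\deg(v)$ parallel edges. The result is $\Delta$-regular and has at most one bridge. By Lemma 4 and Petersen's theorem, it has two edge-disjoint 2-factors. Direct their cycles, and let $F_0$ and $F_1$ be their restrictions to $G$. Each consists of disjoint directed cycles and paths, where a path may be a single vertex.

Give the vertices distinct columns. Place each component of $F_0$ in consecutive rows, in the order of its edges. Make the edges of $F_1$ arms. Each vertex $v$ starts at most one arm, so its left or right port is still unused. Draw each edge $u\to v$ of $F_0$ as a hook from the top port of $u$ to such a port of $v$. All other edges are free.

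A component of $F_0$ in rows $i,\dots,j$ has the hook intervals $[h+\frac14,h+1]$ for $i\le h<j$. If it is a cycle, it also has the interval $[i,j+\frac14]$. Thus Lemma 1 applies.

There are no mates. Moreover, $\mathrm{fr}(v)\le\Delta-4=q-1$ and $\mathrm{in}(v)\le1$ for every $v$. Theorem 1 gives the drawing. ∎

## 5 Maximum Degree is Even

In this section $\Delta=2d$, and we may assume that $G$ is $\Delta$-regular. All four ports in $\Pi$ must now be used. This is easy with a fourth bend (Theorem 5). For large $\Delta$, we then avoid the fourth bend by means of a balanced vertex partition (Lemmas 5–7 and Theorem 6).

**Theorem 5.** *For every even $\Delta\ge6$ we have $b(\Delta)\le4$.*

*Proof.* Take three edge-disjoint 2-factors $F_0,F_1,F_2$ and direct their cycles. Treat $F_0$ and $F_1$ as in Theorem 4. The bottom ports are still unused. Make each edge $u\to v$ of $F_2$ a link from the bottom port of $u$. Then $\mathrm{fr}(v)=q-2$ and $\mathrm{in}(v)=2$ for all $v$, so Lemma 1 and Theorem 1 apply. ∎

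To save the fourth bend, we use links only between mates. Fix $N=15494$, and assume from now on that $\Delta\ge10^{17}$. We have not optimized the constants.

**Lemma 5.** *The vertices can be partitioned into $N$ sets such that each vertex has between $(1-\frac1{4N})\frac\Delta N$ and $(1+\frac1{4N})\frac\Delta N$ neighbors in each set.*

The proof is in Appendix B. We call these sets *atoms*. The *weight* $w(A)$ of a union $A$ of atoms is its number of atoms.

We select the flat and lifted edges in several rounds. An edge is *available* if it has not been selected yet. Until the last round, at most five edges will be selected at each vertex: at most four that use its ports in $\Pi$, and at most one lifted edge of which it is the head.

**Lemma 6.** *Suppose that at most five edges are selected at each vertex. If $A$ and $B$ are disjoint unions of atoms with $w(A)<w(B)$, then $A$ can be matched into $B$ by available edges.*

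*Proof.* Put $D=\Delta/N$. Each vertex of $A$ has at least $w(B)D-D/4-5$ available edges to $B$. Each vertex of $B$ has at most $w(A)D+D/4$ edges to $A$. The first number exceeds the second, so Hall's condition holds. ∎

A *zone of type $(k,m)$* is a set $Z$ divided into *layers* $Z_1,\dots,Z_k$, each a union of atoms. The layers $Z_1$ and $Z_k$ have weight $m-1$, and the inner layers have weight $m$. Let $Z^-$ consist of $Z_1$ and two atoms of each inner layer. Let $Z^+$ consist of $Z_k$ and two other atoms of each inner layer. For $k\ge3$ and $m\ge4$, we have
$$Z^-\cap Z^+=\emptyset,\qquad w(Z)=km-2,\qquad w(Z^\pm)=m+2k-5 .$$

The next lemma builds paths from matchings between random layers, as in Alon's work on linear arboricity; see [1, Chapter 5].

**Lemma 7.** *Suppose that no edge at a vertex of a zone $Z$ has been selected. Then $Z$ can be partitioned into paths that start in $Z^-$, ascend through consecutive layers, and end in $Z^+$.*

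*Proof.* Let $1\le i<k$. We have $w(Z_i\setminus Z^+)<w(Z_{i+1})$ and $w(Z_{i+1}\setminus Z^-)<w(Z_i)$. By Lemma 6 and the Mendelsohn–Dulmage theorem, some matching between $Z_i$ and $Z_{i+1}$ covers both $Z_i\setminus Z^+$ and $Z_{i+1}\setminus Z^-$. The union of these matchings gives the paths. ∎

Since $Z^-$ and $Z^+$ are disjoint, each of these paths has two distinct endpoints.

**Theorem 6.** *For every even $\Delta\ge10^{17}$ we have $b(\Delta)\le3$.*

*Proof.* Divide the atoms into a *top zone* $T$ and a *bottom zone* $B$, both of type $(40,100)$, and a *middle zone* $M$ of type $(10,750)$. We choose the following unions of atoms inside $M$.

- The sets $P_T$ and $P_B$ are disjoint subsets of $M_2\setminus(M^-\cup M^+)$, each of weight 360.
- The sets $R\subseteq P_T$ and $L\subseteq P_B$ are single atoms.
- The set $M^\circ$ is $M\setminus(M^-\cup M^+\cup P_T\cup P_B)$.
- The sets $M'$ and $M''$ partition $M$ into halves of equal weight, with $M^-\cup R\subseteq M'$ and $M^+\cup L\subseteq M''$.

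All applications of Lemma 6 below can be checked against this table.

| Set | $T,B$ | $T^\pm,B^\pm$ | $M$ | $M^\pm$ | $P_T,P_B$ | $M^\circ$ | $M',M''$ | $L,R$ |
|---|---|---|---|---|---|---|---|---|
| Weight | 3998 | 175 | 7498 | 765 | 360 | 5248 | 3749 | 1 |

*Round 1: steps.* Partition each zone into paths by Lemma 7. Each path occupies consecutive rows, with its first vertex lowest, and its edges are steps. The paths of $B$ lie below those of $M$, which lie below those of $T$. Order the paths within $T$ and within $B$ arbitrarily. The order within $M$ is fixed in the next round.

The only top and bottom ports still unused are one at each endpoint of a path.

*Round 2: hooks.* Let $E_T$ be the set of endpoints of the paths of $T$. Then $T_1\subseteq E_T\subseteq T^-\cup T^+$. Since $350<360$, we can match $E_T$ into $P_T$. We can also match $R$ into $T_1$. By the Mendelsohn–Dulmage theorem, one matching between $E_T$ and $P_T$ covers both $E_T$ and $R$. Make its edges right hooks that start at the unused top or bottom ports of $E_T$.

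In the same way, join all endpoints of the paths of $B$ to distinct vertices of $P_B$ by left hooks, covering $L$.

Each path of $M$ contains at most one vertex of $M_2$, so it receives at most one hook. Hence we can order the paths of $M$ such that, of any two hooks on the same side, the one that starts higher ends lower. The intervals on each side are then nested. This fixes all rows.

*Round 3: links.* Match the last vertices of the paths of $M$ into $T$, and their first vertices into $B$. Call the matched vertices of $T\cup B$ *hosts*. Each matching edge becomes a link from the unused top or bottom port of the path endpoint to its host. Now all top and bottom ports are used.

Every endpoint of a path of $M$ is placed in the column of its host. All other vertices get distinct columns, in five groups from left to right:
$$L,\qquad T,\qquad\text{the remaining vertices of }M,\qquad B,\qquad R .$$
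Thus every link joins two mates, and there are no other mates. We note three facts about this order.

- The vertices of $M^\circ$ lie to the right of $T$ and to the left of $B$.
- The vertices of $M'$ lie to the right of $T$, because $M'$ avoids $L\cup M^+$.
- The vertices of $M''$ lie to the left of $B$, because $M''$ avoids $R\cup M^-$.

*Round 4: incoming arms.* We make every vertex that is not a host the head of exactly one arm. To do so, we apply Lemma 6 four times, each time matching the heads into the set of starting vertices.

| Heads | Starting vertices in | Port used |
|---|---|---|
| non-hosts of $T$ | $M^\circ$ | left |
| non-hosts of $B$ | $M^\circ$ | right |
| $M'$ | $T$ | right |
| $M''$ | $B$ | left |

The last column follows from the three facts above. Earlier rounds used left and right ports only in $P_T\cup P_B$, so no port is used twice.

*Round 5: the remaining ports.* The right ports in $R$ and the left ports in $L$ are occupied by hooks. From every unused right port we start an arm to a neighbor in $R$. From every unused left port we start an arm to a neighbor in $L$. These arms point in the correct direction, because $L$ and $R$ are the outermost groups.

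We must choose distinct available edges for them. Every vertex has at least two available edges into each atom. A vertex outside $L\cup R$ can choose arbitrarily, since no other vertex can choose the same edge. The available edges between $L$ and $R$ form a graph of minimum degree at least two. Each of its components contains a cycle, so the graph has an orientation in which every vertex has an outgoing edge. The vertices of $L\cup R$ choose outgoing edges.

All edges not selected so far are free.

*Verification.* The planarity constraint holds by Lemma 1.

For the column constraint, let $t$ be the last vertex of a path of $M$, and let $z\in T$ be its host. The link $t\to z$ is the only lifted edge with head $z$, and it leaves the top port of $t$. So $\sigma(z)$ lies strictly above $t$. Since $t\in M^+\subseteq M''$ and $t\notin L\cup R$, the only lifted edge with head $t$ is an arm from $B$. So $\sigma(t)$ extends downward from $t$, and the two segments are disjoint. The first vertices of the paths of $M$ are symmetric.

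Finally, every vertex uses all four ports in $\Pi$, so $\mathrm{fr}(v)+\mathrm{in}(v)=\Delta-4=q$. Rounds 3 and 4 ensure $\mathrm{in}(v)\ge1$, and the degree constraint follows.

As all links join mates, Theorem 1 gives a 3-bend drawing in dimension $d$. ∎

For large $\Delta$ we have $\lceil\Delta/2\rceil\le10^{-5}\Delta^2/\ln\Delta$. Hence Theorems 2, 4, and 6 imply our main result.

**Corollary 1.** *For all sufficiently large $\Delta$ we have $b(\Delta)=3$.*

## 6 Conclusions and Future Work

We solved the minimum-dimensional drawing problem for all sufficiently large degrees. Three bends per edge allow the smallest conceivable dimension, whereas two bends may require a nearly quadratic one.

Some small cases remain open. For even $\Delta$ with $8\le\Delta<10^{17}$ we prove only $b(\Delta)\le4$, although Theorem 4 gives three bends with one extra dimension. To close this gap it would suffice to find, for every 8-regular graph and $d=4$, a frame that yields three bends. All further 2-factors of a regular graph of higher even degree could then be made free.

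Our lower bound applies only to large $\Delta$, so it does not decide the 2-bends problem in three dimensions. It is also open whether the logarithmic factor in Theorem 2 can be removed.

# Appendix

We use the following Chernoff bounds for a binomial variable $X$ with mean $\mu$; see [9].
$$\Pr[X\ge\mu+t]\le e^{-t^2/(2\mu+2t/3)},\qquad \Pr[X\le\mu-t]\le e^{-t^2/(2\mu)}.$$

## A Omitted Proof from Section 3

*Proof of Lemma 2.* Include each possible edge independently with probability $p$. We show that each property fails with probability $o(1)$ as $\Delta\to\infty$. Note that $\ln n=o(D)$.

(i) The failure probability is at most $ne^{-D/3}=o(1)$.

(ii) By symmetry, assume $1\le s=|S|\le n/2$. The mean of $e(S,V\setminus S)$ is at least $Ds/2$. So the total failure probability is at most $\sum_{s\ge1}n^se^{-Ds/16}=o(1)$.

(iii) For $|S|=s$, the mean of $e(S)$ is at most $Ds/2$. So the total failure probability is at most $\sum_{s\ge1}2n^se^{-Ds/80000}=o(1)$.

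(iv) It suffices to exclude $2d$-stacked subgraphs with $s\ge1$ vertices and exactly $2s$ edges. There are at most $n^s$ choices for the ordered vertex set. Next, choose which $4s$ of the $2ds$ pairs of a vertex and a matching are used. Mark each used pair as a left or a right endpoint. These data determine the edges, since a matching without alternating edges is determined by its sequence of left and right endpoints. As $d\le\Delta^2$, the expected number of such subgraphs is at most
$$\sum_{s\ge1}n^s\binom{2ds}{4s}2^{4s}p^{2s}\le\sum_{s\ge1}\bigl(n(ed)^4p^2\bigr)^s\le\sum_{s\ge1}\bigl(e^4\Delta^{10}/n\bigr)^s=o(1).$$

(v) Fix $W$ and its coloring. Cut the color classes into blocks of size $\beta=\lfloor n/(8d)\rfloor$. At most $2d\beta\le n/4$ vertices are left over, so there are at least $2d$ blocks.

For each block and each $v\notin W$, consider the event that $v$ has at least two neighbors in the block. There are at least $nd$ such events. They concern disjoint sets of potential edges. Hence they are independent, and those that occur give edge-disjoint paths of the required form.

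We have $\beta\to\infty$ and $\beta p\sim\Delta/(16d)\to0$. So each event has probability
$$(1+o(1))(\beta p)^2/2\ \ge\ \Delta^2/(1000d^2).$$
The expected number of events that occur is therefore at least $n\Delta^2/(1000d)\ge100n\ln\Delta$. Fewer than $50n\ln\Delta$ occur with probability at most $\Delta^{-12n}$. There are at most $(2d+1)^n\le\Delta^{2n}$ choices for $W$ and its coloring, and a union bound completes the proof. ∎

## B Omitted Proof from Section 5

*Proof of Lemma 5.* We use the symmetric Lovász Local Lemma [1]. It states that all events of a finite family can be avoided if each has probability at most $\rho$, each is mutually independent of all but at most $k$ others, and $e\rho(k+1)\le1$.

Put each vertex into one of the $N$ sets, uniformly and independently. For each vertex $v$ and each set, consider the event that the number of neighbors of $v$ in the set lies outside the stated range. Its probability is at most $\rho=2e^{-\Delta/(48N^3)}$.

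This event depends only on the choices made at the neighbors of $v$. So we may take $k=N\Delta^2$. Since $48N^3<2\cdot10^{14}$, the inequality $e\rho(k+1)\le1$ holds for all $\Delta\ge10^{17}$. ∎
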